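\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On the classification of algebraically general silent universes with a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine all irrotational dust spacetimes whose Weyl tensor is purely electric and of Petrov type I, for every value of the cosmological constant $\Lambda$. On an open dense set such a metric is locally either (i) a Bianchi I metric, or (ii) a member of an explicit family with $\Lambda>0$ found by Van den Bergh and Wylleman. No symmetry, energy condition or analyticity is assumed. Thus the silent universe conjecture holds for all $\Lambda\le 0$, and for $\Lambda>0$ the known counterexamples are the only ones.

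As a corollary, Mars' uniqueness theorem for the vacuum case extends to all $\Lambda$.
\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification}. 83C20, 53C25, 12H05.\\
\textit{Key words and phrases}. silent universe, Codazzi tensor, purely electric Weyl tensor, movable singularity}

\section{Introduction}

A smooth Lorentzian manifold $(M^4,g)$ is an \emph{irrotational dust spacetime} if there are smooth functions $t,\rho$ and a constant $\Lambda$ with
\begin{equation}\label{dust}
g(\nabla t,\nabla t)=-1,\qquad Rc-\frac R2\,g+\Lambda g=\rho\,dt\otimes dt .
\end{equation}
The geodesic field $\xi=-\nabla t$ is the velocity of the dust. We allow the density $\rho$ to have any sign or to vanish.

\begin{definition}\cite{MPS,BMP}
A solution $(M^4,g,t)$ of (\ref{dust}) is a silent universe if the magnetic part of its Weyl tensor vanishes, that is, $W(X,Y,Z,\xi)=0$ for all $X,Y,Z\perp\xi$. It is of Petrov type I if the electric part $W(\cdot,\xi,\cdot,\xi)$ has three distinct eigenvalues on $\xi^\perp$.
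\end{definition}

These spaces were proposed as models of structure formation, because each fluid element evolves by an ordinary differential equation. The spatial constraints must be preserved by this evolution, and the problem is to find out which solutions survive.

\bigskip

A.~Barnes and R.~Rowlingson \cite{BR} showed that the type D solutions belong to the Szekeres family, and that the type I metrics can be diagonalized. In 1997 H.~van Elst, C.~Uggla, W.~Lesame, G.~Ellis and R.~Maartens \cite{vE}, and C.~Sopuerta \cite{So}, conjectured for $\Lambda=0$ that every type I solution is a spatially homogeneous Bianchi I model. This is the \emph{silent universe conjecture}. M.~Mars \cite{Ma} proved it in vacuum. L.~Wylleman and N.~Van den Bergh \cite{WV} proved it in the presence of a three-dimensional isometry group. A general argument for $\Lambda=0$ was put forward by P.~Apostolopoulos and J.~Carot \cite{AC}; we make no use of it.

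A cosmological constant, or equivalently a constant pressure, changes the answer. Van den Bergh and Wylleman \cite{VW} integrated the equations when one eigenvalue of the expansion tensor is zero, and found inhomogeneous type I solutions with $\Lambda>0$. To our knowledge it has remained open whether there are any others for $\Lambda\neq0$.

\bigskip

Our aim is to settle this question by a proof which treats all $\Lambda$ at once. The main result is the following.

\begin{theorem}\label{main}
Let $(M^4,g,t)$ be a silent universe of Petrov type I, with $\Lambda\in\mathbb R$. Then each point of an open dense subset of $M$ has coordinates $(t,x,y,z)$ in which $g$ is one of the following.

{\rm (i)} A Bianchi I metric $g=-dt^2+a_1(t)^2dx^2+a_2(t)^2dy^2+a_3(t)^2dz^2$.

{\rm (ii)} $g=-dt^2+(e^{\mu t}+C_1)^2dx^2+(e^{-\mu t}+C_2)^2dy^2+dz^2$, where $\Lambda=\mu^2>0$,
\[
C_1=F_1(x)\cos\mu z+F_2(x)\sin\mu z,\qquad C_2=G_1(y)\cos\mu z+G_2(y)\sin\mu z,
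\]
and $F_1G_1+F_2G_2=0$.

Conversely, each metric {\rm (ii)} is a silent universe wherever it is nondegenerate. It is of type I where $e^{\mu t}C_2\ne e^{-\mu t}C_1$, and its density is
\begin{equation}\label{density}
\rho=\frac{2\Lambda(C_1C_2-1)}{(e^{\mu t}+C_1)(e^{-\mu t}+C_2)}.
\end{equation}
\end{theorem}

The proof starts from the method of J.~Shin \cite{Sh} for $(m,\rho)$-quasi-Einstein manifolds with harmonic Weyl curvature, which builds on J.~Kim \cite{Ki} and A.~Derdzi\'nski \cite{De}; see also \cite{CLS}. One expresses the connection in the eigenframe of a Codazzi tensor, reduces the field equations to ODEs along a gradient, and uses their compatibility to restrict the case of distinct eigenvalues. Here the gradient is $\nabla t$ and the Codazzi tensor is the shape operator of the level sets of $t$.

In \cite{Sh} the eigenvalues are shown at the outset to be constant on level sets. This fails for the metrics (ii). As a substitute we find three functions $Q_i$, each constant along two of the three eigendirections. If some $Q_i$ vanishes, we obtain (ii). Otherwise an inhomogeneous direction produces an algebraic curve of solutions of the ODEs with two of the $Q_i$ fixed. We exclude such a curve by studying its poles, in the manner of the Fuchs--Poincar\'e theory of movable singularities \cite{Mat}.

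\begin{cor}\label{vac}
A silent universe of Petrov type I with $\rho=0$ is locally a Bianchi I metric, for every $\Lambda$.
\end{cor}

Section 2 derives the ODEs and the functions $Q_i$. Section 3 treats the case where one $Q_i$ vanishes, and Section 4 the case where none does. In Section 5 we prove Theorem \ref{main} and the conjecture for $\Lambda\le0$. Section 6 deals with the vacuum case.

\section{Silent universes of Petrov type I}

From now on $(M^4,g,t)$ is a silent universe of type I. Locally $g=-dt^2+h_t$ and $\xi=\partial_t$. A dot denotes $\partial_t$, and $\nabla$ now denotes the connection of $h_t$. Fix $\omega,\mu\in\C$ with $3\omega^2=\mu^2=\Lambda$. For functions $f,k$ of $t$ put
\[
P(f,k)=f\ddot k+k\ddot f+\dot f\dot k-\Lambda fk,\qquad B(f,k)=\frac{d}{dt}P(f,k).
\]
Expanding both sides shows that
\begin{equation}\label{Bform}
B(f,k)=\frac1f\big(f^2(\ddot k-\omega^2k)\big)^{\textstyle\cdot}+\frac1k\big(k^2(\ddot f-\omega^2f)\big)^{\textstyle\cdot}.
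\end{equation}

The diagonal form of the metric obtained below goes back to \cite{BR}. We derive it from the Codazzi property.

\begin{lemma}\label{frame}
Locally $h_t=\sum a_i^2\theta_i^2$ for a coframe $\theta_1,\theta_2,\theta_3$ independent of $t$. The connection forms of the corresponding orthonormal frame $E_i$ are independent of $t$. The functions $\ddot a_i/a_i$ are pairwise distinct, and
\begin{equation}\label{ode}
P(a_i,a_j)=-a_ia_j\sec_{h_t}(E_i,E_j),\qquad B(a_i,a_j)=0\qquad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the shape operator, so that $\dot h=2h(A\cdot,\cdot)$, and let $\mathcal T=\dot A+A^2$. Up to sign and a multiple of the identity, $\mathcal T$ is the electric part of $W$. So its eigenvalues are distinct. By (\ref{dust}), $R(X,Y,Z,\xi)=W(X,Y,Z,\xi)=0$ for $X,Y,Z\perp\xi$. Thus $A$ is a Codazzi tensor on each slice, and the time derivative of the connection is $\dot\nabla_XY=(\nabla_XA)Y$.

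It follows that if $d^\nabla S=0$ for a time-dependent endomorphism $S$, then $d^\nabla(\dot S+AS)=0$. Hence $\mathcal T$ and $\dot{\mathcal T}+A\mathcal T$ satisfy the Codazzi equation.

A symmetric Codazzi tensor commutes with the Ricci tensor \cite[Chapter 16]{Be}. The Gauss equation gives
\[
Rc_{h_t}=(\tfrac\rho2+\Lambda)I-\mathcal T+A^2-(\operatorname{tr}A)A .
\]
So $[A,\mathcal T]=0$, and by differentiation $[A,\dot{\mathcal T}]=0$. Then $\dot{\mathcal T}+A\mathcal T$ is symmetric, so it commutes with $Rc_{h_t}$, and we get $[\dot{\mathcal T},\mathcal T]=0$. Therefore the eigenlines of $\mathcal T$ do not depend on $t$. This gives the coframe, and the eigenvalues of $\mathcal T$ are $\ddot a_i/a_i$.

Since $\dot E_i=-AE_i$, we have $\partial_t(\nabla_XE_i)=-A\nabla_XE_i$ for $X$ independent of $t$. So $h_t(\nabla_XE_i,E_j)$ is independent of $t$. The same then holds for the curvature forms, and thus for $a_ia_j\sec_{h_t}(E_i,E_j)$. The first equation in (\ref{ode}) is the $(E_l,E_l)$-component of (\ref{dust}), where $\{i,j,l\}=\{1,2,3\}$. The second is its derivative.
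\end{proof}

Define
\[
H_i=\frac{\dot a_i}{a_i},\qquad e_i=\frac{\ddot a_i}{a_i}-\omega^2,\qquad N_i=\dot e_i+3H_ie_i,\qquad Q_i=B(a_i,a_i)=2a_i^2N_i .
\]
The $e_i$ are distinct, so no two $a_i$ are proportional as functions of $t$.

\begin{lemma}\label{ident}
For $\{i,j,l\}=\{1,2,3\}$, the function $H_ie_i(H_i-H_j)(H_i-H_l)$ is a linear combination of $N_i,\dot N_i,\ddot N_i$ whose coefficients are polynomials in the $H$'s and $e$'s. If $Q_i=0$ on a segment of a flow line of $\xi$, then $H_i=0$ there and $\Lambda\neq0$.
\end{lemma}

\begin{proof}
Take $i=1$ and drop this index. Put $u=H-H_2$, $v=H-H_3$, $U=e-e_2$ and $V=e-e_3$. By (\ref{Bform}), the equation $B(a_i,a_j)=0$ reads $N_i+N_j=2(H_i-H_j)(e_i-e_j)$. This gives
\[
N=uV+vU,\qquad \dot u=U+(u-2H)u,\qquad \dot U=2N+(u-3H)U-3eu,
\]
and likewise for $v,V$. With $Y=UV-3euv$ and $\dot e=N-3He$ we find
\begin{align*}
\dot N&=(3u+3v-5H)N+2Y,\\
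\dot Y&=(u+v-6H)Y+(2U+2V-6e-3uv)N+3Heuv .
\end{align*}
The first claim follows. If $N=0$, then $3euv=UV\ne0$ and $Heuv=0$. So $H=0$ and $-\omega^2=e\ne0$.
\end{proof}

\begin{lemma}\label{coord}
There are local coordinates with $g=-dt^2+\sum a_i^2dx_i^2$. For $\{i,j,l\}=\{1,2,3\}$ we have
\begin{equation}\label{lame}
\partial_ja_i=\beta_{ij}a_j,\qquad P(a_i,a_j)=\partial_i\beta_{ji}+\partial_j\beta_{ij}+\beta_{il}\beta_{jl},
\end{equation}
where $\beta_{ij}$ is independent of $t$. Moreover $\partial_jQ_i=0$ for $j\ne i$.
\end{lemma}

\begin{proof}
For cyclic $(i,j,l)$ let $\Gamma_i=h_t(\nabla_{E_i}E_j,E_l)$. By Lemma \ref{frame}, $\Gamma_i=c_i/a_i$ with $\dot c_i=0$. The Codazzi equation for $\mathcal T$ gives Derdzi\'nski's relation
\[
(e_2-e_3)\Gamma_1=(e_3-e_1)\Gamma_2=(e_1-e_2)\Gamma_3 .
\]
So on a flow line either all $c_i$ vanish or none does. The equality $h_t([E_2,E_3],E_1)=\Gamma_2+\Gamma_3$ says that $c_2a_3+c_3a_2=na_1$ with $\dot n=0$. Applying $B(\cdot,a_2)$ and $B(\cdot,a_3)$, we get $c_3Q_2=c_2Q_3=0$. If the $c_i$ were nonzero, Lemma \ref{ident} would give $H_2=H_3=0$, and so $e_2=e_3$. Hence all $\Gamma_i$ vanish, and each $\theta_i$ is a multiple of some $dx_i$.

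The functions $\partial_ja_i/a_j$ are, up to sign, coefficients of the connection forms, so they are independent of $t$. The second formula is (\ref{ode}) combined with Lam\'e's expression for the sectional curvature. Finally $\partial_jQ_i=2\beta_{ij}B(a_j,a_i)=0$.
\end{proof}

\section{Silent universes with $Q_1Q_2Q_3=0$}

\begin{prop}\label{zero}
If some $Q_i$ vanishes on an open set, then $\Lambda>0$ and $g$ is locally of the form {\rm (ii)} on that set.
\end{prop}

\begin{proof}
Let $Q_3=0$. By Lemma \ref{ident}, $\dot a_3=0$ and $\Lambda\ne0$. As $B(1,k)=\dddot k-\Lambda\dot k$, we have
\[
a_j=A_j^+e^{\mu t}+A_j^-e^{-\mu t}+C_j\qquad(j=1,2).
\]
The equation $B(a_1,a_2)=0$ means $A_1^+A_2^+=A_1^-A_2^-=0$. Neither $a_1$ nor $a_2$ is constant in $t$, because $e_1,e_2\ne e_3$. After relabelling, $A_1^-=A_2^+=0$ and $A_1^+A_2^-\neq0$. Since $a_1$ is real, $\mu$ is real, that is, $\Lambda>0$.

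The first equation of (\ref{lame}) now forces $\beta_{12}=\beta_{21}=\beta_{31}=\beta_{32}=0$. It also shows that $A_1^+,A_2^-,a_3$ depend only on $x_1,x_2,x_3$ respectively. Choose coordinates $x,y,z$ in which these three functions equal $1$. Then $C_1=C_1(x,z)$ and $C_2=C_2(y,z)$, and the second equation of (\ref{lame}) becomes
\begin{equation}\label{Ceq}
\partial_z^2C_j=-\Lambda C_j,\qquad \partial_zC_1\,\partial_zC_2=-\Lambda C_1C_2 .
\end{equation}
The solutions are exactly those listed in (ii).
\end{proof}

\section{Silent universes with $Q_1Q_2Q_3\ne0$}

In this section we show that all $\beta_{ij}$ vanish where $Q_1Q_2Q_3\neq0$. We work with complex-valued analytic functions of $t$. For $\tau=t-t_0$ we will often use
\begin{equation}\label{phi}
P(\tau^p,\tau^q)=\varphi(p,q)\tau^{p+q-2}-\Lambda\tau^{p+q},\qquad \varphi(p,q)=p^2+pq+q^2-p-q .
\end{equation}

Call $f\ne0$ a \emph{Friedmann function} if $B(f,f)=0$. By (\ref{Bform}) there are then constants $c_0,c_1$ with
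\begin{equation}\label{fried}
\ddot f=\omega^2f-c_0/f^2,\qquad \dot f^2=\omega^2f^2+c_1+2c_0/f .
\end{equation}
We say that $f$ is \emph{empty} if $c_0=0$, \emph{static} if $f$ is constant and $\Lambda\ne0$, and \emph{generic} otherwise. Let $T_f$ be the three-dimensional space of solutions $k$ of $B(f,k)=0$. Let $\mathcal B_f$ be the span of all $B(k,l)$ with $k,l\in T_f$.

\begin{lemma}\label{friedlemma}
Let $f,\tilde f$ be Friedmann functions.

{\rm (i)} Let $k,l\in T_f\setminus\C f$. If $f$ is generic, or if $f$ is empty and $B(l,l)\ne0$, then $B(k,l)\ne0$.

{\rm (ii)} If $\mathcal B_f\cap\mathcal B_{\tilde f}\ne0$, then $\tilde f\in\C f$.
\end{lemma}

\begin{proof}
If $f$ is static, $\mathcal B_f$ is spanned by $e^{2\mu t}$ and $e^{-2\mu t}$.

If $f$ is empty, $T_f$ has a basis $f,n,\eta$ with $\ddot n=\omega^2n$ and $\ddot\eta=\omega^2\eta+f^{-2}$. By (\ref{Bform}),
\[
B(n,n)=0,\qquad B(n,\eta)=\frac{c}{f^3}\quad(c\ne0),\qquad B(\eta,\eta)=\frac4{f^3}\int\frac{dt}f .
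\]
This proves (i) for empty $f$. Any zero of $f$ is simple and determines $f$ up to a factor. At such a zero, each nonzero element of $\mathcal B_f$ has leading term a multiple of $\tau^{-3}$ or $\tau^{-3}\log\tau$. If $f$ has no zero in $\C$, there are two possibilities up to a factor. Either $\Lambda\neq0$, $f=e^{\pm\omega t}$ and $\mathcal B_f=\langle e^{\mp3\omega t},e^{\mp4\omega t}\rangle$, or $\Lambda=0$, $f=1$ and $\mathcal B_f=\langle1,t\rangle$.

Now let $f$ be generic. By (\ref{fried}), the derivative of $f^{3/2}$ is $O(1+|f|^{3/2})$. Hence $f$ continues analytically along any path of finite length unless it tends to $0$. It does tend to $0$ along some such path, as one sees by integrating $dt=df/\dot f$ in the $f$-plane. Inverting this integral shows that, near the zero, $f$ is a convergent series in $\tau^{2/3}$. Since $P(f,f)$ is constant, (\ref{phi}) gives, up to a factor,
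\[
f=\tau^{2/3}+\kappa\tau^{4/3}-\tfrac37\kappa^2\tau^2+\cdots .
\]
Here $\kappa=9c_1/20$ is arbitrary and determines the series. So $T_f$ is spanned by $f$ and
\[
k_-=\tfrac32\dot f=\tau^{-1/3}+2\kappa\tau^{1/3}+\cdots,\qquad k_+=\partial_\kappa f=\tau^{4/3}-\tfrac67\kappa\tau^2+\cdots .
\]
Thus $\mathcal B_f$ is spanned by the derivatives of
\begin{align*}
P(k_-,k_-)&=\tau^{-8/3}+\tfrac49\kappa\tau^{-2}+\cdots,\\
P(k_-,k_+)&=\tfrac49\tau^{-1}-\tfrac4{21}\kappa\tau^{-1/3}+\cdots,\\
P(k_+,k_+)&=\tfrac83\tau^{2/3}-\tfrac{184}{21}\kappa\tau^{4/3}+\cdots .
\end{align*}
These derivatives are independent, so $B$ is injective on $\operatorname{Sym}^2(T_f/\C f)$. This proves (i). Moreover, each nonzero element of $\mathcal B_f$ has leading exponent $-\frac{11}3$, $-2$ or $-\frac13$. The coefficient at the exponent $\frac23$ higher, divided by the leading coefficient, determines $\kappa$.

For (ii), take $0\ne Q\in\mathcal B_f\cap\mathcal B_{\tilde f}$. If neither function has a zero along any path, the explicit spaces above give the claim, since $\mu^2=3\omega^2$. Otherwise continue both along a path up to the first zero of either. Then $Q$ is singular there, so both functions vanish there. The expansion of $Q$ determines each of them up to a factor.
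\end{proof}

Suppose now, for a contradiction, that $Q_1Q_2Q_3\ne0$ and some $\beta_{ij}\neq0$ at one point. We may assume that it is $\beta_{21}$ and that the point is the origin. This assumption is in force until Proposition \ref{nonzero}.

Equations (\ref{ode}) can be solved for $\dddot a_1,\dddot a_2,\dddot a_3$, so they form an analytic ODE. Hence $a_i$ and its $x$-derivatives are analytic in $t$. Set $x_2=x_3=0$ and replace $a_i$ by its Taylor series in $x_1$. Then $a_i\in\K((x_1))$, where $\K$ is the algebraically closed field of convergent Puiseux series in $t$. The derivations $D=\partial_t$ and $\partial_1$ commute. By Lemma \ref{coord}, $Q_2,Q_3\in\K$, whereas $a_2\notin\K$.

\begin{lemma}\label{indep}
$Q_2$ and $Q_3$ are linearly independent over $\C$.
\end{lemma}

\begin{proof}
Suppose $Q_3+c^2Q_2=0$ with $c\in\C\setminus\{0\}$. At $x_1=0$, both $f_\pm=a_3\pm ca_2$ are Friedmann functions, and $a_1\in T_{f_\pm}$. So $0\neq Q_1\in\mathcal B_{f_+}\cap\mathcal B_{f_-}$. Lemma \ref{friedlemma} then makes $a_2$ and $a_3$ proportional, which is impossible.
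\end{proof}

Let $L$ be the field generated over $\K$ by $a_2,a_3$ and all their $t$-derivatives. Put
\[
\mathbf a=(a_2,a_3)^T,\qquad Z=(\mathbf a,\dot{\mathbf a}),\qquad J=\det Z\ne0,\qquad \ddot{\mathbf a}=\alpha\mathbf a+\gamma\dot{\mathbf a}.
\]
Let $S=(P(a_i,a_j))_{i,j=2,3}$ and $G=\dot S=\operatorname{diag}(Q_2,Q_3)$. The entries of $C=S-S|_{x_1=0}$ lie in $L$ and are killed by $D$. We have $\dot J=\gamma J$ and
\begin{equation}\label{SG}
S=Z\begin{pmatrix}2\alpha-\Lambda&\gamma\\ \gamma&1\end{pmatrix}Z^T,\qquad
G=Z\begin{pmatrix}2\dot\alpha+2\alpha\gamma&\delta\\ \delta&4\gamma\end{pmatrix}Z^T,
\end{equation}
where $\delta=\dot\gamma+\gamma^2+3\alpha-\Lambda$.

\begin{lemma}\label{trdegC}
$L$ is finitely generated over $\K$ and has transcendence degree at most one over $\K(C)$.
\end{lemma}

\begin{proof}
The entries of $S$ lie in $\K(C)$, so $L=\K(C,\mathbf a,\dot{\mathbf a})$. Define $X^\perp$ by $X^\perp\cdot Y=\det(X,Y)$, and write $T[X,Y]=X^\perp\cdot TY^\perp$. By (\ref{SG}),
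\begin{gather*}
S\mathbf a^\perp=J(\dot{\mathbf a}+\gamma\mathbf a),\qquad S[\mathbf a,\mathbf a]=J^2,\qquad \det S=(2\alpha-\Lambda-\gamma^2)J^2,\\
G[\mathbf a,\mathbf a]=4\gamma J^2,\qquad G[\mathbf a,\dot{\mathbf a}]=-\delta J^2 .
\end{gather*}
Put $r=a_3/a_2$ and $\mathbf r=(1,r)^T$. These formulas show that $\gamma\in\K(C,r)$ and that $L$ is algebraic over $\K(C,r,J)$. Differentiating $G[\mathbf a,\mathbf a]=4\gamma J^2$ and eliminating $\dot\gamma$ and $\alpha$, we obtain
\[
6\det S+6G[\mathbf a,\dot{\mathbf a}]+\dot G[\mathbf a,\mathbf a]+2(\Lambda+\gamma^2)J^2=0 .
\]
This has the form
\[
6\det S+6\,\frac{G[\mathbf r,S\mathbf r^\perp]}{S[\mathbf r,\mathbf r]}\,J+\chi J^2=0,\qquad\chi\in\K(C,r).
\]
So $J$ is algebraic over $\K(C,r)$ unless $\det S=G[\mathbf r,S\mathbf r^\perp]=0$. In the latter case $S=nn^T$ for a nonzero vector $n$ algebraic over $\K(C)$, and $G[\mathbf r,n]=0$. As $G$ is invertible, $r$ is then algebraic over $\K(C)$.
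\end{proof}

By this lemma we can adjoin some entries of $C$ to $\K$, possibly none, so that $L$ has transcendence degree exactly one over the resulting field. Let $\K_1$ be the algebraic closure of that field. Then $L\K_1$ is the function field of a curve over $\K_1$.

At a place with uniformizer $s$, the derivation $D$ extends to $\K_1((s))$ as $D_0+(Ds)\frac d{ds}$, where $D_0$ differentiates the coefficients. We call the place \emph{fixed} if $\ord Ds\ge1$. In that case $\ord Dy\ge\ord y$ for all $y$.

Otherwise $\ord Ds=1-n$ with $n\ge1$, and we call the place \emph{movable}. Then $D$ lowers every positive order by exactly $n$. So we can solve $D\tau=1$ term by term with $\ord\tau=n$. The map $c\mapsto\sum_j(-\tau)^jD^jc/j!$ identifies $\K_1$ with a coefficient field killed by $D$. Using this coefficient field, we write the completion as $\K_1((\tau^{1/n}))$ with $D=d/d\tau$. An element $c$ of the original field $\K_1$ is then represented by its Taylor series $\sum_j(D^jc)\tau^j/j!$. In particular $Q_2$ and $Q_3$ are units of $\K[[\tau]]$.

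\begin{lemma}\label{movable}
At a movable place, $a_2,a_3\in\K_1[[\tau]]$, and each has leading exponent $0$ or $1$.
\end{lemma}

\begin{proof}
For $i=2,3$, $P(a_i,a_i)$ is a power series of order at most one. Since $\varphi(p,p)=p(3p-2)$, the leading exponent $p_i$ of $a_i$ lies in $\{0,\frac23,1,\frac32\}$. As $P(a_2,a_3)$ is constant, $\varphi(p_2,p_3)=0$ or $p_2+p_3=2$. This leaves $p_2,p_3\in\{0,1\}$ or $p_2=p_3=\frac23$.

In the second case some $w=a_3-ca_2\ne0$, with $c$ constant, has leading exponent $p>\frac23$. Both $P(w,w)$ and $P(w,a_2)$ are power series, and $\varphi(p,p)\varphi(p,\frac23)\ne0$. So $2p$ and $p+\frac23$ are both integers, which is absurd.

In the first case, suppose $q>p_i$ is the least non-integer exponent in $a_i$. Since $\varphi(p_i,q)\ne0$, the non-integer exponent $p_i+q-2$ would occur in $P(a_i,a_i)$. So there is no such $q$.
\end{proof}

\begin{lemma}\label{curve}
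We have $\K_1=\K$ and $H_1\in L$. On the curve with function field $L$,
\begin{equation}\label{diff}
dH_i=(H_1-H_i)\,\frac{da_i}{a_i}\qquad(i=2,3).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $J$ vanishes at some movable place. Suppose not. The functions $\gamma=\dot J/J$ and $\alpha=\ddot a_2/a_2-\gamma H_2=-\det(\dot{\mathbf a},\ddot{\mathbf a})/J$ then have no poles, so they lie in $\K_1$. By (\ref{SG}), $G=ZG_0Z^T$ and $\dot G=ZG_1Z^T$ for matrices $G_0,G_1$ over $\K_1$. So $(a_i,\dot a_i)^T$ is an eigenvector of $G_0^{-1}G_1$ with eigenvalue $\dot Q_i/Q_i$, for $i=2,3$. These eigenvalues are distinct by Lemma \ref{indep}. Hence $H_i\in\K_1$ and $a_i^2=Q_i/2N_i\in\K_1$. This gives $L\subset\K_1$, a contradiction.

At a movable zero of $J$, some nontrivial constant combination $w$ of $a_2,a_3$ is $O(\tau^2)$. Then $B(w,w)$ vanishes at $\tau=0$. So we can take $w=a_3-r_0a_2$, where $r_0^2=-Q_3(0)/Q_2(0)$ and hence $r_0\in\K$. The series $B(w,w)=Q_3+r_0^2Q_2$ lies in $\K[[\tau]]$, and it has a simple zero by Lemma \ref{indep}. Since
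\begin{equation}\label{indicial}
B(\tau^2,\tau^q)=q(q^2+q+2)\tau^{q-1}+\cdots,
\end{equation}
$w$ has order exactly two, and by recursion $w\in\K[[\tau]]$.

The operators $B(a_2,\cdot)$ and $B(a_3,\cdot)$ both kill $a_1$. So their greatest common right divisor in $L[D]$ kills $a_1$ and has positive order. Its indicial polynomial at our place divides $q(q^2+q+2)$. It also divides the indicial polynomial of $B(a_2,\cdot)$, which is $q(q-1)(q-2)$ or $q^2(q-1)$. Hence the divisor has order one and exponent $0$. It must be $D-H_1$, so $H_1\in L$. Let $b=1+O(\tau)$ solve $\dot b=H_1b$. Then $B(w,b)=0$, so $b\in\K[[\tau]]$ by (\ref{indicial}). Also $B(b,b)=2b^2N_1\ne0$.

Now $B(w,a_2)=-r_0Q_2$. By (\ref{indicial}) this gives $a_2=a+\lambda b$ with $a\in\K[[\tau]]$ and $\lambda\in\K_1$. The equation $B(a_2,a_2)=Q_2$ is a nontrivial quadratic equation for $\lambda$ over $\K$, so $\lambda\in\K$. Thus $a_2,a_3\in\K[[\tau]]$, and all entries of $C$ have their residues in $\K$. An entry that belongs to $\K_1$ equals its residue. Therefore $\K_1=\K$.

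Finally, (\ref{lame}) gives $\partial_1H_i=(H_1-H_i)\partial_1a_i/a_i$. As $\partial_1$ is a nonzero $\K$-derivation on a field of transcendence degree one, (\ref{diff}) follows.
\end{proof}

We next expand at a pole of $a_2$, of order $m\geq1$. By Lemma \ref{movable} this place is fixed. Regard $\K$ as a subring of the domain $\mathcal A$ of germs of analytic functions on intervals $(0,\epsilon)$. By solving first order linear ODEs successively, we find $\sigma=\sum_{n\ge1}c_ns^n$ with $c_n\in\mathcal A$, $c_1$ a unit and $D\sigma=0$. Then $L\subset\mathcal A((\sigma))$, and $D$ acts on the coefficients.

By (\ref{diff}), $D(\partial_\sigma a_i)=H_1\partial_\sigma a_i$ for $i=2,3$. So we may replace $a_1$ by $\partial_\sigma a_2$; this changes neither $H_1$ nor the equations $B(a_i,a_j)=0$.

\emph{The $\sigma$-coefficients of $a_1,a_2,a_3$ span a finite-dimensional space over $\C$.} Indeed, for $i=2,3$ the functions $D^na_i$ are regular at movable places and have order at least $\ord a_i$ at fixed places. So they all lie in one Riemann--Roch space. Thus $a_i$ solves a linear ODE over $\K$, and so does each of its coefficients.

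Let $f$ be the leading coefficient of $a_2$, taken up to a constant factor. It is a Friedmann function, since $Q_2$ does not depend on $\sigma$. If $a_3$ also has a pole here, its leading coefficient is a multiple of $f$, because $\partial_\sigma a_3$ and $\partial_\sigma a_2$ have the same logarithmic derivative.

Choose $t_*$ at which all coefficients are defined and the leading ones are nonzero. Normalize $f(t_*)=1$ and put $b_i=a_i/a_i(t_*)$. Then $b_1$ and $b_2$ are $f+O(\sigma)$, and so is $b_3$ if $a_3$ has a pole. Also
\begin{equation}\label{order}
\ord B(b_2,b_2)=\ord N_2=2m .
\end{equation}

\begin{lemma}\label{special}
If $a_3$ also has a pole at this place, then $f$ is generic.
\end{lemma}

\begin{proof}
Suppose that $f$ is empty or static. Let $\mathcal R=\C[t,e^{\pm\omega t}]$ in the first case and $\mathcal R=\C[t,e^{\pm\mu t}]$ in the second. Put $\mathbb F=\C((\sigma))$.

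\emph{Step 1. All coefficients of the $b_i$ lie in $\mathcal R$.} Let $k$ be such a coefficient. The three equations $B(b_i,b_j)=0$ express $B(f,k)$ as a linear combination of values of $B$ on earlier coefficients. If $f$ is static, then $B(f,k)=\dddot k-\Lambda\dot k$. If $f$ is empty, then
\begin{equation}\label{emptyop}
fB(f,k)=\big(f^2(\ddot k-\omega^2k)\big)^{\textstyle\cdot}.
\end{equation}
If $f$ has no zeros, it is a unit of $\mathcal R$, and the claim follows by induction.

So let $f$ be empty with zeros. By (\ref{emptyop}) the coefficients continue along all paths that avoid these zeros. Near a zero $\tau=0$ they are polynomials in $\ell=\log\tau$ with meromorphic coefficients. We show that they are holomorphic there.

By finite dimensionality, $b_i\in\mathbb F((\tau))[\ell]$. Let $\tau^{p_i}\lambda_i(\ell)$ be its leading term. We have $p_i\le1$, since $f$ is a coefficient of $b_i$. As $P(b_i,b_j)$ is constant, either $p_i=p_j=1$ or $\varphi(p_i,p_j)=0$. The integer zeros of $\varphi$ are $(0,0),(0,1),(1,0)$, so every $p_i$ is $0$ or $1$. The leading coefficient of $P(b_i,b_j)$ is as follows, where a prime means $d/d\ell$ and dots stand for terms of lower degree:
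\[
\begin{array}{lll}
(p_i,p_j)=(1,1):&\lambda_i\lambda_j+\cdots&\text{at }\tau^0,\\
(p_i,p_j)=(0,0):&-(\lambda_i\lambda_j)'+\cdots&\text{at }\tau^{-2},\\
(p_i,p_j)=(0,1):&\lambda_i\lambda_j'+\lambda_i\lambda_j''+\lambda_i'\lambda_j'+\lambda_i''\lambda_j&\text{at }\tau^{-1}.
\end{array}
\]
Hence $\lambda_i$ can be nonconstant only if $p_i=0$ and the other two exponents are $p_j=p_l=1$. In that case some $w=b_j-cb_l\ne0$ with $c\in\mathbb F$ has leading term $\tau^p\lambda(\ell)$ with $p\ge2$. Then $P(b_i,w)$ begins with $\tau^{p-2}(p(p-1)\lambda_i\lambda+\cdots)$, which is not constant. This is a contradiction, so all $\lambda_i$ are constant.

Write $b_i=\lambda_i\tau^{p_i}(1+\sum_{d\ge1}\nu_{id}(\ell)\tau^d)$. Suppose $d$ is the least index for which some $\nu_{id}$ is nonconstant. Let $n$ be the largest of the three degrees, and let $y_i$ be the coefficient of $\ell^n$ in $\nu_{id}$. The constancy of $P(b_i,b_j)$ gives
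\[
\varphi(p_i+d,p_j)\,y_i+\varphi(p_i,p_j+d)\,y_j=0 .
\]
Both coefficients are positive unless $p_i=p_j=0$ and $d=1$. In that case the coefficient of $\tau^{-1}\ell^{n-1}$ gives $y_i+y_j=0$. Three such relations with positive coefficients force $y_1=y_2=y_3=0$, a contradiction.

Thus all coefficients $k$ are entire. Assume that the earlier ones lie in $\mathcal R$. By (\ref{emptyop}), $f^2(\ddot k-\omega^2k)\in\mathcal R$. An element of $\mathcal R$ that vanishes at all zeros of $f$ is divisible by $f$ in $\mathcal R$. This is clear for $\Lambda=0$. For $\Lambda\ne0$ it holds because the zeros are $t_0+\pi i\mathbb Z/\omega$, and on them $e^{\omega t}$ takes each of the values $\pm e^{\omega t_0}$ infinitely often. Dividing twice, we get $\ddot k-\omega^2k\in\mathcal R$, and so $k\in\mathcal R$.

\emph{Step 2. Some $B(b_i,b_i)$ vanishes.} By finite dimensionality, $b_i\in\mathcal R\otimes\mathbb F$. If $\Lambda=0$, the $b_i$ are polynomials. By (\ref{phi}) no two of them have degree at least two, and a polynomial $b$ of degree at most one has $B(b,b)=0$.

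Let $\Lambda\ne0$. For polynomials $\lambda,\tilde\lambda$ in $t$ we have
\begin{equation}\label{expo}
P(e^{pt}\lambda,e^{qt}\tilde\lambda)=e^{(p+q)t}\big((p^2+pq+q^2-\Lambda)\lambda\tilde\lambda+\text{terms of lower degree}\big).
\end{equation}
Suppose $f$ is static. By (\ref{expo}), at most one $b_i$ contains positive powers of $e^{\mu t}$, and at most one contains negative powers. So some $b_i$ is a polynomial. Every $b_j$ has a nonzero polynomial part, since $f=1$. Now (\ref{expo}) with $p=q=0$ shows that $b_i$ is constant, so $B(b_i,b_i)=0$.

Suppose $f$ is empty, and choose the sign of $\omega$ so that $e^{\omega t}$ occurs in $f$. By (\ref{expo}) the highest power of $e^{\omega t}$ in each $b_i$ is the first. Its coefficient is constant, because $P(e^{\omega t}\lambda,e^{\omega t}\tilde\lambda)=e^{2\omega t}(3\omega(\lambda\tilde\lambda)^{\textstyle\cdot}+\cdots)$. After scaling,
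\[
b_i=e^{\omega t}+\lambda_i(t)+\nu_i(t)e^{-\omega t}+\cdots .
\]
The kernel of $B(e^{\omega t},\cdot)$ is spanned by $e^{\omega t},e^{-\omega t},e^{-2\omega t}$. So the next two orders of $B(b_i,b_j)=0$ show that $\lambda_i=0$ and that $\nu_i$ is constant. By (\ref{expo}) no two $b_i$ contain powers below $e^{-\omega t}$. So some $b_i$ solves $\ddot b_i=\omega^2b_i$, and again $B(b_i,b_i)=0$.

In every case this contradicts $N_1N_2N_3\ne0$.
\end{proof}

\begin{lemma}\label{pole}
At every pole of $a_2$ we have $Q_3\in\mathcal B_f$ and $\ord(H_2-\dot f/f)\ge m$.
\end{lemma}

\begin{proof}
From $a_1=\partial_\sigma a_2$ we get $b_1=b_2+c(\sigma)\partial_\sigma b_2$, where $c\in\C((\sigma))$ has order one. So $b_2-b_1$ and $b_2-f$ have the same order $j\geq1$ and proportional leading coefficients. Let $k$ be the leading coefficient of $b_2-b_1$. Since $k(t_*)=0$, we have $k\notin\C f$. Hence
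\[
\ord(H_2-H_1)=\ord(H_2-\dot f/f)=j .
\]

First suppose that $a_3$ has no pole here, and let $l$ be its $\sigma^0$-coefficient. Then $l\in T_f$ and $B(l,l)=Q_3\ne0$. So $Q_3\in\mathcal B_f$ and $l\notin\C f$. Assume $j<m$. By (\ref{order}), the equations $B(b_2-b_1,b_2)=B(b_2,b_2)$ and $B(b_2-b_1,a_3)=0$ give $k\in T_f$ and $B(k,l)=0$. By Lemma \ref{friedlemma}(i), $f$ is static. Then $e_2$ and $H_2-H_3$ have order zero, while $H_2$ and $H_2-H_1$ have order $j$. Lemma \ref{ident} and (\ref{order}) give $2j\ge2m$, a contradiction.

Now suppose that $a_3$ has a pole, so $f$ is generic by Lemma \ref{special}. Each difference $b_p-b_q$ vanishes at $t_*$ and is $B$-orthogonal to the third function. So its leading coefficient lies in $T_f\setminus\C f$. By Lemma \ref{friedlemma}(i), the leading coefficient of $B$ applied to two such differences is $B$ applied to their leading coefficients. We use this in the identities
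\begin{align*}
B(b_3,b_3)&=B(b_3-b_1,b_3-b_2),\\
B(b_2,b_2)&=B(b_2-b_1,b_2-b_3),\\
B(b_2,b_2)+B(b_3,b_3)&=B(b_2-b_3,b_2-b_3).
\end{align*}
The first gives $Q_3\in\mathcal B_f$. With $j'=\ord(b_2-b_3)$, the second gives $j+j'=2m$. The left side of the third has order at most $2m$, by Lemma \ref{indep}. So $j'\le m$ and $j\ge m$.
\end{proof}

\begin{prop}\label{nonzero}
All $\beta_{ij}$ vanish at every point where $Q_1Q_2Q_3\ne0$.
\end{prop}

\begin{proof}
Otherwise we are in the situation above. As $a_2\notin\K$, it has at least one pole. By Lemmas \ref{pole} and \ref{friedlemma}(ii), all its poles have the same $f$ up to a factor. So $H_2$ has the same residue $\eta=\dot f/f\in\K$ at all of them.

Consider $\dot a_2-\eta a_2=a_2(H_2-\eta)$. It is regular at the poles of $a_2$ by Lemma \ref{pole}. It is regular at all other places because $a_2$ and $\dot a_2$ are. Hence it belongs to $\K$. Applying $\partial_1$ gives $\beta_{21}(\dot a_1-\eta a_1)=0$. Thus $H_1=\dot f/f$, and so $Q_1=0$. This is a contradiction.
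\end{proof}

\section{Proof of Theorems}

It remains to identify the metrics for which all $\beta_{ij}$ vanish.

\begin{prop}\label{bianchi}
If all $\beta_{ij}$ vanish on an open set, then $g$ is locally a Bianchi I metric there.
\end{prop}

\begin{proof}
By (\ref{lame}), $a_i=a_i(t,x_i)$ and $P(a_i,a_j)=0$ for $i\neq j$. With $J=a_2\dot a_3-a_3\dot a_2$ we have
\[
(a_1J)^{\textstyle\cdot}=a_2P(a_1,a_3)-a_3P(a_1,a_2)=0 .
\]
Since $\dot J=a_2a_3(e_3-e_2)\ne0$, it follows that $J\ne0$ and $H_1=-\dot J/J$. The left side depends only on $(t,x_1)$ and the right side only on $(t,x_2,x_3)$. So $H_1$ is a function of $t$, and likewise $H_2$ and $H_3$. Each $a_i$ is then a function of $t$ times a function of $x_i$, and we absorb the second factor into the coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The union of $\{Q_1Q_2Q_3\ne0\}$ and the interiors of the sets $\{Q_i=0\}$ is open and dense. On the first set, Propositions \ref{nonzero} and \ref{bianchi} give (i). On the others, Proposition \ref{zero} gives (ii).

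Conversely, take a metric (ii). Its coefficients $\beta_{ij}=\partial_ja_i/a_j$ are independent of $t$, which is the Codazzi equation for $A$. So the mixed Ricci components and the magnetic part of $W$ vanish. Only $\beta_{13}=\partial_zC_1$ and $\beta_{23}=\partial_zC_2$ can be nonzero. Hence $\partial_l\beta_{ij}=\beta_{il}\beta_{lj}$ for distinct $i,j,l$, which says that the Ricci tensor is diagonal. By (\ref{Ceq}) the spatial diagonal components of (\ref{dust}) hold. Finally, Raychaudhuri's equation $\rho=-2(e_1+e_2+e_3)$ and the values
\[
(e_1,e_2,e_3)=\Big(\frac{\Lambda e^{\mu t}}{a_1}-\omega^2,\ \frac{\Lambda e^{-\mu t}}{a_2}-\omega^2,\ -\omega^2\Big)
\]
give (\ref{density}) and the condition for type I.
\end{proof}

For $\Lambda\le0$ no exceptional set is needed.

\begin{theorem}\label{conj}
A silent universe of Petrov type I with $\Lambda\le0$ is a Bianchi I metric near each of its points.
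\end{theorem}

\begin{proof}
By Proposition \ref{zero}, the set $\{Q_1Q_2Q_3\ne0\}$ is dense. By Proposition \ref{nonzero} and continuity, all $\beta_{ij}$ vanish everywhere. Now apply Proposition \ref{bianchi}.
\end{proof}

\section{Vacuum silent universes}

We close with the case $\rho=0$, that is, $Rc=\Lambda g$. For $\Lambda=0$ this is the setting of \cite{Ma}.

\begin{proof}[Proof of Corollary \ref{vac}]
By (\ref{density}), a metric (ii) with $\rho=0$ would have $C_1C_2=1$ on an open set. This identity would extend analytically to all real $z$. But $C_1$ has real zeros as a function of $z$. Hence, by Proposition \ref{zero}, no $Q_i$ vanishes on an open set, and the proof of Theorem \ref{conj} applies.
\end{proof}

These metrics are explicit. With $V=a_1a_2a_3$, the spatial Einstein equations read $(VH_i)^{\textstyle\cdot}=\Lambda V$. Together with the constraint $\sum_{i<j}H_iH_j=\Lambda$, they give
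\[
H_i=\frac{\dot V}{3V}+\frac{c_i}V,\qquad \sum c_i=0,\qquad \dot V^2=3\Lambda V^2+\frac32\sum c_i^2
\]
for constants $c_i$. They are the Kasner metrics with cosmological constant.

\end{document}
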